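\documentclass[12pt, reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\PGL}{\operatorname{PGL}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Vector fields and meromorphic projective structures]{Vector fields and the monodromy of meromorphic projective structures}
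\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Allegretti and Bridgeland that monodromy defines a holomorphic map from signed meromorphic projective structures without apparent singularities to non-degenerate framed $\PGL_2(\bC)$ local systems. We show that degenerate monodromy would produce a multivalued vector field with more zeroes than the residue theorem allows. The analysis at irregular poles reduces to one application of the contraction principle. We also include a proof that the image is covered by cluster charts.
\end{abstract}

\maketitle

\section{Introduction}

A projective structure on a Riemann surface is an atlas of holomorphic charts with values in $\bP^1$ and transition maps in $G=\PGL_2(\bC)$. In a local co-ordinate $z$ its charts are the ratios of independent solutions of an equation
\begin{equation}\label{ode}
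y''(z)=\varphi(z)\, y(z).
\end{equation}
Allegretti and Bridgeland \cite{AB} constructed a monodromy map for structures whose potential $\varphi$ has poles of arbitrary order. In this paper we give an elementary proof of their main theorem by looking at products of solutions as well as ratios.

\subsection{Meromorphic projective structures}

The topological type of a projective structure with poles is recorded by a marked bordered surface $(\bS,\bM)$. A pole of order $\leq 2$ gives an interior marked point, or puncture, and a pole of order $m>2$ gives a boundary circle with $m-2$ marked points. A puncture is an apparent singularity if the monodromy around it is trivial. Otherwise this monodromy has one or two fixed points, and an extra datum called a signing selects one of them. We write $\cP^*(\bS,\bM)$ for the space of signed meromorphic projective structures which are marked by $(\bS,\bM)$ and have no apparent singularities.

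\subsection{Monodromy and framed local systems}

A point of $\cP^*(\bS,\bM)$ determines a $G$ local system together with a framing, that is, a flat section of the associated $\bP^1$ bundle near each marked point. These sections come from the signing at the punctures and from decaying solutions of \eqref{ode} on the boundary. Inside the stack $\cX(\bS,\bM)$ of framed local systems lies the locus $\cX^*(\bS,\bM)$ of non-degenerate ones, defined by excluding three conditions (D1)--(D3) which we recall in Section \ref{framed}. The main result of \cite{AB} is the following.

\begin{thm}[{\cite[Theorem 1.1]{AB}}]\label{main}
Suppose that the marked bordered surface $(\bS,\bM)$ has positive genus or at least three marked points. Then $\cX^*(\bS,\bM)$ is open in $\cX(\bS,\bM)$ and is a (possibly non-Hausdorff) complex manifold, and taking framed monodromy defines a holomorphic map
\[F\colon \cP^*(\bS,\bM)\to \cX^*(\bS,\bM).\]
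\end{thm}

The central point is that the monodromy is non-degenerate, and our argument for this runs as follows. Condition (D1) fails for a local reason. Conditions (D2) and (D3) each provide a vector field on $\bP^1$ which vanishes at the framings and is preserved up to scale by the monodromy. Its pullback $v$ under the developing map is locally a product of two solutions of \eqref{ode}. We show that $v$ vanishes at each puncture, and vanishes to order $m/2$ at each pole of order $m>2$. But the orders of vanishing of $v$ add up to $2-2g$, where $g$ is the genus. This forces $g=0$ and $|\bM|\leq 2$.

\subsection{Cluster co-ordinates}

The charts on the target of $F$ are given by the cross-ratio co-ordinates of Fock and Goncharov \cite{FG}. In constructing them we also recover the second theorem of \cite{AB}.

\begin{thm}[{\cite[Theorem 1.2]{AB}}]\label{charts}
For every non-degenerate framed local system there is a tagged triangulation whose Fock-Goncharov co-ordinates are regular and nonzero at that point. When $\partial\bS\neq\emptyset$ there is an ideal triangulation with this property.
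\end{thm}

\subsection{Relation to existing works}

We know of two earlier proofs of the non-degeneracy statement. Results of \cite{AB} are numbered as in the arXiv version.

\subsubsection{Work of Allegretti and Bridgeland}

In \cite[Theorem 6.1]{AB} condition (D3) is excluded by quoting a theorem of Faltings \cite{Fal}. For (D2), the projective structure is converted into an oper, whose underlying bundle is modified at the poles. The asymptotic theory of \cite{BJL} is used to split the modified bundle, and uniqueness of Harder-Narasimhan filtrations gives a contradiction. Double covers are needed for poles of odd order and for monodromy which exchanges two sections.

Here a single count of zeroes covers all these cases, and none of the tools just listed is used. We also prove directly that the decaying solutions exist and depend holomorphically on parameters, both of which are quoted in \cite{AB}. We take our definitions from \cite{AB}, but assume none of its results. Sections \ref{moduli} and \ref{coords} do follow its strategy. In particular the idea of choosing an extremal triangulation is from \cite[Theorem 9.1]{AB}; our version of that argument avoids the enumeration of configurations of triangles.

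\subsubsection{Work of Ghosh, Gupta, Mj and S\'erandour}

Ghosh and Gupta \cite{GG}, extending work of Gupta and Mj \cite{GM}, gave a second proof of non-degeneracy by first establishing a meromorphic version of Thurston's grafting theorem. Their work goes well beyond Theorem \ref{main}, treating the image and local injectivity of the monodromy map, but it relies on \cite{AB} for holomorphicity. S\'erandour \cite{Ser} studies a monodromy map with fixed residues, whose smooth target is obtained from moduli of stable connections.

\subsubsection{Classical sources}

Excluding special monodromy groups by a degree count is a classical idea. See Gunning \cite{Gun} for closed surfaces and Le Fils \cite{LF} for branched structures. Products of two solutions of \eqref{ode} also have a long history, and are central for instance to the work of Bank and Laine \cite{BL}. The content of Theorem \ref{irregular} below is standard \cite{Olv,Sib}, as is the use of a Riccati equation in such problems (see for example \cite{Nik}). Its proof is short because we need only the limit of a logarithmic derivative. Our contribution is the reformulation of degeneracy in Lemma \ref{criterion}, and the observation that it makes the degree count work at poles of every order.

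\section{Meromorphic projective structures}\label{structures}

In this section we fix our conventions and explain how products of solutions arise from vector fields on $\bP^1$.

\subsection{Poles, signings and markings}

The potential of a projective structure in a co-ordinate $z$ is $\varphi=-\frac12\{f,z\}$, where $f$ is any chart and $\{f,z\}$ is its Schwarzian derivative. Let $S$ be a compact connected Riemann surface, and $S^*$ the complement of $d\geq 1$ points. A \emph{meromorphic projective structure} is a projective structure on $S^*$ whose potential, in a co-ordinate $z$ centred at any of these points, has a pole there.

A pole of order $\leq 2$ is called \emph{regular}. A \emph{signing} is a choice at each regular pole of a number $\theta$ with
\begin{equation}\label{theta}
\theta^2=1+4a,\qquad a=\lim_{z\to 0}z^2\varphi(z).
\end{equation}
(The exponent of \cite{AB} is $2\pi i\theta$.) A regular pole is \emph{apparent} if the monodromy around it is the identity of $G$.

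A pole at which $\varphi\sim a_0z^{-m}$ with $m>2$ is called \emph{irregular}. Its \emph{Stokes directions} are the $m-2$ rays on which $a_0z^{2-m}>0$. Each bisects a \emph{Stokes sector} of opening $2\pi/(m-2)$. A change of co-ordinate alters $\varphi\,dz^{\otimes 2}$ by a holomorphic term, so pole orders, the numbers $a$ and the Stokes directions are intrinsic.

A \emph{marked bordered surface} $(\bS,\bM)$ is a compact connected oriented surface with a non-empty finite subset meeting every boundary component. We write $\bM=\bM_\circ\sqcup\bM_\partial$ for the division into punctures and boundary points, and put $\bS^*=\bS\setminus\bM_\circ$. A meromorphic projective structure gives such a surface: replace each irregular pole by its circle of tangent directions, and mark the Stokes directions and the regular poles. A \emph{marking} is an isotopy class of orientation-preserving identifications of the result with $(\bS,\bM)$. The points of $\cP^*(\bS,\bM)$ are the isomorphism classes of signed, marked structures with no apparent pole.

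\subsection{Products of solutions}

Let $f=e_1/e_2$ be a chart, where $e_1,e_2$ is a basis of solutions of \eqref{ode}. To a point $t=[t_1:t_2]\in\bP^1$ we attach the line spanned by the solution
\[y[t]=t_2e_1-t_1e_2.\]
This line is unchanged if the same invertible matrix is applied to $(e_1,e_2)$ and $(t_1,t_2)$. In this way lines of solutions are identified with flat sections of the $\bP^1$ bundle of the monodromy local system.

Let $\fg$ be the three-dimensional space of holomorphic vector fields on $\bP^1$. A nonzero element of $\fg$ has two zeroes counted with multiplicity, and these can be prescribed arbitrarily.

\begin{lemma}\label{product}
If $0\neq\xi\in\fg$ has zeroes $s,t$, then $f^*\xi$ is a nonzero constant multiple of $y[s]\,y[t]\,\partial_z$.
\end{lemma}

\begin{proof}
Up to scale $\xi=(s_2w-s_1)(t_2w-t_1)\,\partial_w$. Substitute $w=e_1/e_2$ and use $f'=W/e_2^2$, where the Wronskian $W=e_1'e_2-e_1e_2'$ is a nonzero constant.
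\end{proof}

\section{Framed local systems}\label{framed}

In this section we recall the definition of degeneracy and restate it in terms of vector fields.

\subsection{Degenerate framed local systems}

Put $\Gamma=\pi_1(\bS^*)$. Let $\cF$ be the $\Gamma$-set of lifts of marked points to the universal cover of $\bS^*$, where a lift of a puncture means a component of the preimage of a small punctured disc around it. The stabiliser of a lift $c$ of a puncture is generated by a peripheral element $\delta_c$.

After trivialising a $G$ local system on the universal cover, a framed local system becomes a pair
\[\rho\colon\Gamma\to G,\qquad \psi\colon\cF\to\bP^1,\qquad \psi(\gamma c)=\rho(\gamma)\psi(c),\]
with $\rho$ a homomorphism. Evaluating on $N$ generators of $\Gamma$ and on one lift of each marked point exhibits the set $X$ of such pairs as a closed subvariety of $G^N\times(\bP^1)^{\bM}$. By definition $\cX(\bS,\bM)$ is the quotient stack $X/G$.

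\begin{defn}[{\cite[Section 4.2]{AB}}]
The pair $(\rho,\psi)$ is \emph{degenerate} if at least one of the following is true.
\begin{itemize}
\item[(D1)] The map $\psi$ takes the same value at the two ends of a lift of some boundary segment, that is, of some component of $\partial\bS\setminus\bM$.
\item[(D2)] Some $\rho(\Gamma)$-invariant set of two points contains $\psi(\cF)$.
\item[(D3)] The boundary of $\bS$ is empty, $\psi$ is constant, and each $\rho(\delta_c)$ is parabolic or trivial.
\end{itemize}
We write $X^*\subset X$ for the set of non-degenerate pairs, so that $\cX^*(\bS,\bM)=X^*/G$.
\end{defn}

\subsection{A criterion for degeneracy}

The last two conditions can be combined into one.

\begin{lemma}\label{criterion}
A pair $(\rho,\psi)$ is degenerate if and only if it satisfies \textup{(D1)} or
\begin{itemize}
\item[\textup{(V)}] there is a nonzero $\xi\in\fg$ which vanishes on $\psi(\cF)$, is preserved up to scale by $\rho(\Gamma)$, and is fixed by every $\rho(\delta_c)$.
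\end{itemize}
Consequently $X^*$ is Zariski open in $X$.
\end{lemma}

\begin{proof}
Under (D2), move the two points to $0,\infty$ and take $\xi=w\,\partial_w$, which $\rho(\Gamma)$ preserves up to sign. Each $\rho(\delta_c)$ fixes $\psi(c)$, so it fixes both points, and hence fixes $\xi$. Under (D3), move the value of $\psi$ to $\infty$ and take $\xi=\partial_w$. Then $\rho(\Gamma)$ consists of affine maps and the $\rho(\delta_c)$ are translations, so (V) holds.

Conversely, assume (V). If $\xi$ has two distinct zeroes then (D2) holds. Otherwise we may take $\xi=\partial_w$, so that $\psi$ is constant and the $\rho(\delta_c)$ are translations. This gives (D1) if there is a boundary, and (D3) if not.

Condition (D1) is closed. So is (V), since it describes the image of a closed subset of $X\times\bP(\fg)$ under the proper projection to $X$.
\end{proof}

\section{Local study of singularities}\label{local}

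In this section we consider \eqref{ode} on a small punctured disc about a pole $z=0$, and determine how the relevant products of solutions vanish there. Solutions, and a chosen chart $f$, are continued to the universal cover of the punctured disc.

\subsection{The regular case}

We use the theorem of Frobenius in the following form \cite[Chapter 5]{Olv}. If the pole is regular and $\theta$ is a root of \eqref{theta} with $\Re\theta\geq 0$, then \eqref{ode} has a solution $y_+=z^{(1+\theta)/2}h_+(z)$. If $\theta\notin\bZ$ it also has a solution $y_-=z^{(1-\theta)/2}h_-(z)$. Here $h_\pm$ are holomorphic and nonzero at the origin.

The monodromy operator $M$ on solutions preserves the Wronskian, so it has determinant $1$. Its eigenvalues are therefore $-e^{\pm\pi i\theta}$.

\begin{lemma}\label{regular}
Suppose the pole is regular and not apparent. If $\xi\in\fg$ is fixed by the monodromy of $f$, then $f^*\xi$ extends holomorphically over the pole and vanishes there.
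\end{lemma}

\begin{proof}
A non-trivial element of $G$ is conjugate to $w\mapsto\lambda w$ with $\lambda\neq1$, or to $w\mapsto w+1$. The vector fields it fixes form a line, spanned by $w\,\partial_w$ or $\partial_w$ respectively. So it is enough to prove the claim for one nonzero fixed $\xi$.

If $\theta\notin\bZ$ consider the product $y_+y_-=z\,h_+h_-$, and if $\theta\in\bZ_{\geq0}$ consider $y_+^2=z^{1+\theta}h_+^2$. In both cases the product is holomorphic at the origin and vanishes there. By Lemma \ref{product} it is the coefficient of $f^*\xi$ for some $\xi\neq0$, and $\xi$ is fixed by the monodromy because $f^*\xi$ is single-valued.
\end{proof}

\subsection{The irregular case}

Now let the pole have order $m>2$. Number the lifts of the Stokes directions to the universal cover by $j\in\bZ$, in clockwise order.

\begin{thm}\label{irregular}
For each $j$ the following statements hold.
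\begin{itemize}
\item[(i)] The solutions which tend to zero as $z\to0$ along the $j$th Stokes direction form a line $\bC y_j$. They tend to zero along every ray in the interior of the corresponding Stokes sector.
\item[(ii)] The solutions $y_j,y_{j+1}$ are independent. As $z\to 0$ the function $z^{-m/2}y_jy_{j+1}$ tends to a nonzero constant, uniformly in the closed sector between the directions $j$ and $j+1$.
\item[(iii)] If $\varphi$ depends on parameters $b$, with $z^m\varphi(z,b)$ holomorphic and nonzero at $z=0$, then the line $\bC y_j$ depends holomorphically on $b$.
\end{itemize}
\end{thm}

The solutions $y_j$ are called \emph{subdominant}.

\begin{proof}
We may take $j=0$. Put $k=m-2$, and rescale $z$ so that the chosen direction is $\arg z=0$ and $\varphi\sim(k^2/4)z^{-m}$. The substitution
\[x=z^{-k/2},\qquad Y=z^{-m/4}y\]
turns \eqref{ode} into
\begin{equation}\label{normal}
Y''=(1+\varepsilon)Y,\qquad \varepsilon=\frac{4}{k^2}z^m\varphi(z)-1+\frac{m(4-m)}{4k^2}z^k,
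\end{equation}
where primes now refer to $x$. Thus $\varepsilon\to0$ uniformly as $|x|\to\infty$. The Stokes directions become the rays $\arg x=j\pi$, and the chosen Stokes sector becomes $|\arg x|\leq\pi/2$. On writing $Y'/Y=u-1$, equation \eqref{normal} becomes
\begin{equation}\label{riccati}
u'-2u=\varepsilon-u^2.
\end{equation}

Put $\omega=1+i$ and
\[\Omega_r=\{x\in\bC: |x+\omega t|>r\text{ for all }t\geq0\}.\]
This is a simply-connected domain, on which we take $-3\pi/4<\arg x<5\pi/4$. It is preserved by $x\mapsto x+\omega t$ for $t\geq 0$, and contains all $x$ with $-\pi/2\leq\arg x\leq\pi$ and $|x|>\sqrt2\,r$. Write $\|\cdot\|_r$ for the supremum norm on $\Omega_r$, and fix $R$ so large that $\varepsilon$ is defined on $\Omega_R$ and $\|\varepsilon\|_R\leq\frac14$. For bounded holomorphic $u$ on $\Omega_R$ define a holomorphic function
\[(Ku)(x)=\omega\int_0^\infty e^{-2\omega t}\,(u^2-\varepsilon)(x+\omega t)\,dt.\]
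Since $|\omega|\int_0^\infty|e^{-2\omega t}|\,dt=1/\sqrt2$, the map $K$ preserves the ball $\|u\|_R\leq\frac12$ and has Lipschitz constant at most $1/\sqrt2$ on it. Let $u$ be its fixed point. Integration by parts gives $(Ku)'-2Ku=\varepsilon-u^2$, so $u$ solves \eqref{riccati}. For $r\geq R$ the equation $u=Ku$ also gives $\|u\|_r\leq\frac12\|u\|_r+\|\varepsilon\|_r$, so $\|u\|_r\to0$ as $r\to\infty$. Hence $Y_0=\exp\int(u-1)\,dx$ solves \eqref{normal}, and as $|x|\to\infty$
\begin{equation}\label{limit0}
Y_0'/Y_0\to-1\quad\text{uniformly for }-\pi/2\leq\arg x\leq\pi.
\end{equation}
The same argument in the variable $e^{-\pi i}x$, with $\omega=1-i$, gives a solution $Y_1$ with
\begin{equation}\label{limit1}
Y_1'/Y_1\to+1\quad\text{uniformly for }0\leq\arg x\leq3\pi/2.
\end{equation}

It follows that $Y_0$ decays exponentially along each ray with $|\arg x|<\pi/2$, while $Y_1$ grows exponentially along $\arg x=0$ and decays exponentially along $\arg x=\pi$. The same is true of $y_0=z^{m/4}Y_0$ and $y_1=z^{m/4}Y_1$. These solutions are therefore independent, (i) follows, and $y_1$ is subdominant in the next direction. The Wronskian $W=Y_0Y_1'-Y_0'Y_1$ is a nonzero constant, so \eqref{limit0} and \eqref{limit1} give
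\[z^{-m/2}y_0y_1=Y_0Y_1=\frac{W}{Y_1'/Y_1-Y_0'/Y_0}\longrightarrow\frac W2\]
uniformly for $0\leq\arg x\leq\pi$. This proves (ii).

For (iii), let $b$ range over a small ball $B$. The rescaling of $z$ is holomorphic in $b$, and one value of $R$ serves for all $b\in B$. Applying the contraction principle to bounded holomorphic functions on $\Omega_R\times B$ shows that $u$ is holomorphic in $(x,b)$. So is $Y_0$, once normalised to equal $1$ at a fixed point of $\Omega_R$.
\end{proof}

\section{The monodromy framed local system}\label{global}

In this section we define the framed monodromy and prove that it is non-degenerate.

\subsection{Construction of the framing}

Consider a signed meromorphic projective structure on $S$ without apparent singularities, and let $(\bS,\bM)$ be its marked bordered surface. Continuing a chart to the universal cover of $S^*$ gives a developing map $f$, and a representation $\rho\colon\Gamma\to G$ with $f\circ\gamma=\rho(\gamma)\circ f$.

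Each $c\in\cF$ determines a line of solutions. Over a boundary marked point we take the subdominant line. Over a puncture with signing $\theta$ we take $\ker(M+e^{\pi i\theta})$, which is a line because $M$ is not scalar. We let $\psi(c)$ be the point $t\in\bP^1$ for which $y[t]$, formed using $f$, spans this line. The pair $(\rho,\psi)$ is the \emph{monodromy framed local system}.

\subsection{Non-degeneracy}

We can now carry out the count described in the introduction.

\begin{thm}\label{nondeg}
If the monodromy framed local system of a signed meromorphic projective structure without apparent singularities is degenerate, then $S$ has genus $g=0$ and $|\bM|\leq2$.
\end{thm}

\begin{proof}
Consecutive subdominant solutions are independent, so (D1) fails. Lemma \ref{criterion} therefore gives a vector field $\xi$ as in (V). Since $f$ is a local biholomorphism, $v=f^*\xi$ is a nonzero holomorphic vector field on the universal cover of $S^*$. Deck transformations multiply it by constants. We claim that near each point $q\in S$ any branch of $v$ has the form
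\begin{equation}\label{order}
v=z^{\nu(q)}h(z)\,\partial_z,\qquad h\text{ holomorphic},\quad h(0)\neq0,
\end{equation}
where $\nu(q)\geq0$ on $S^*$, $\nu(q)\geq1$ at a regular pole, and $\nu(q)=m/2$ at a pole of order $m>2$.

The first case is clear and the second is Lemma \ref{regular}. In the third, $\xi$ vanishes at the two distinct points of $\bP^1$ corresponding to $y_j$ and $y_{j+1}$. By Lemma \ref{product}, our branch of $v$ is thus a nonzero constant multiple of $y_jy_{j+1}\partial_z$, and this holds for every $j$. Write $v=z^{m/2}h\,\partial_z$. By Theorem \ref{irregular}(ii), the function $h$ has a nonzero limit in each closed sector between consecutive Stokes directions. Neighbouring sectors share a ray, so all these limits agree. Continuation around $q$ multiplies $h$ by a constant, which must therefore be $1$. Hence $h$ is single-valued with a nonzero limit at $q$, and \eqref{order} follows from the removable singularity theorem.

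Choose a nonzero meromorphic one-form $\alpha$ on $S$. The branches of the function $\alpha(v)$ differ by constant factors, so $d\log\alpha(v)$ is single-valued. By \eqref{order} it is a meromorphic one-form on $S$, with residue $\operatorname{ord}_q(\alpha)+\nu(q)$ at $q$. The residues sum to zero and $\alpha$ has degree $2g-2$. A pole of order $m>2$ carries $m-2$ marked points and contributes $m/2=1+\frac12(m-2)$, so
\begin{equation}\label{count}
2-2g=\sum_{q\in S}\nu(q)\geq d+\tfrac12|\bM_\partial|,
\end{equation}
where $d\geq1$ is the number of poles. Hence $g=0$. If $\bM_\partial$ is empty then $|\bM|=d\leq2$. Otherwise $d=1$, the only pole is irregular, and $|\bM|=|\bM_\partial|\leq2$.
\end{proof}

\begin{remark}
Both extreme cases of \eqref{count} occur on $\bP^1$. The potential $az^{-2}$ has two regular poles and admits the symmetry $v=z\,\partial_z$. The potential $1$ has a pole of order four at infinity, with subdominant solutions $e^{\pm z}$, and admits the symmetry $v=\partial_z$. These are the two exceptional examples of \cite[Section 6.4]{AB}.
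\end{remark}

\section{Moduli spaces of projective structures}\label{moduli}

In this section we recall the complex structure on $\cP^*(\bS,\bM)$ from \cite[Section 8]{AB} and check that the framed monodromy varies holomorphically. We assume the hypothesis of Theorem \ref{main}.

\subsection{Families of projective structures}\label{families}

Consider a holomorphic family of Riemann surfaces with local co-ordinates $(z,b)$, where $b$ is the parameter. Projective structures on the fibres form a \emph{holomorphic family} if their potentials $\varphi(z,b)$ are holomorphic.

In such a family, parallel transport along a path depends holomorphically on $b$. Indeed, cover the path by finitely many co-ordinate patches. In each patch the solutions of \eqref{ode} with fixed initial conditions are holomorphic in $(z,b)$, and give a chart. The element of $G$ relating two consecutive charts is determined by their $2$-jets at a point, so it too is holomorphic in $b$.

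\subsection{The complex structure}

Index the punctures and boundary components by $i=1,\dots,d$. Put $m_i=2$ for a puncture, and $m_i=k+2$ for a boundary component with $k$ marked points.

Suppose first that $2g-2+d>0$. The Teichm\"uller space $\cT(g,d)$ carries a universal curve with sections $p_i$. Locally on the base, its compact fibres admit a holomorphic family of projective structures $\cP_0$ (see \cite{Hub} for $g\geq2$; for $g\leq1$ take the standard structures). The structures with poles of order at most $m_i$ at $p_i$ are obtained by adding to the potential of $\cP_0$ an element of $H^0(S,\omega_S^{\otimes2}(\sum m_ip_i))$. For every divisor $E\geq\sum p_i$ the bundle $\omega_S^{\otimes2}(E)$ has degree greater than $2g-2$, so its $H^1$ vanishes. Hence these structures form a holomorphic affine bundle $A\to\cT(g,d)$, and in each fibre the coefficients $a$ of \eqref{theta} can be prescribed arbitrarily. In particular they define a submersion $A\to\bC^{\bM_\circ}$.

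In the remaining cases $g=0$ and $d\leq2$, so $|\bM|\geq3$ implies that there is a boundary marked point. Fix one. Each marked structure then has a unique co-ordinate on $S\cong\bP^1$ in which this point is the positive real direction at $\infty$, and
\begin{itemize}
\item[(a)] if $d=1$, the potential is a monic polynomial of degree $|\bM|-2\geq1$ whose roots sum to zero;
\item[(b)] if $d=2$, the other pole is at $0$ and the potential is a monic Laurent polynomial, of top degree at least $-1$.
\end{itemize}
We let $A$ be the affine space of the remaining coefficients. If there is a puncture then $a$ is one of these, so $A\to\bC^{\bM_\circ}$ is again a submersion.

In either case $\cP^*(\bS,\bM)$ is obtained from $A$ in three steps. First restrict to the subset where the irregular poles have order exactly $m_i$ and the puncture monodromies are non-trivial. This is open by Section \ref{families}. Next choose a marking compatible with the Teichm\"uller marking, or with the normalisation above. This gives a covering space, since the Stokes directions move continuously. Finally adjoin a root $\theta$ of \eqref{theta} for each puncture. The result is a complex manifold because $A\to\bC^{\bM_\circ}$ is a submersion.

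\subsection{Holomorphicity of the monodromy}

Over a small ball $B\subset\cP^*(\bS,\bM)$ we thus have a holomorphic family of projective structures away from the poles, for which the signings $\theta(b)$, and the functions $z^{m_i}\varphi(z,b)$ near the poles, are holomorphic. Choosing a chart at a base point holomorphically in $b$ lifts the framed monodromy to a map $B\to X$.

\begin{prop}\label{holo}
The map $B\to X$ is holomorphic.
\end{prop}

\begin{proof}
Parallel transport is holomorphic in $b$, so we need only check that each framing line is holomorphic in $b$ near its own pole. For an irregular pole this is Theorem \ref{irregular}(iii). For a regular pole, the matrix $M(b)+e^{\pi i\theta(b)}$ is holomorphic and has rank exactly one for all $b$, so its kernel is holomorphic.
\end{proof}

\section{Fock-Goncharov co-ordinates}\label{coords}

In this section we cover $X^*$ by cross-ratio charts and complete the proofs of both theorems.

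\subsection{Construction of co-ordinates}

An \emph{ideal triangulation} $T$ cuts $\bS$ into triangles with vertex set $\bM$, along arcs with disjoint interiors. Two sides of one triangle may be glued together, in which case the triangle is called self-folded. Ideal triangulations exist unless $(\bS,\bM)$ is a sphere or an unpunctured disc with $|\bM|\leq2$; see \cite[Section 2]{FST} for background. In these exceptional cases $|\cF|\leq2$.

We work with the lift of $T$ to the universal cover, whose vertex set is $\cF$ and whose dual graph is a tree. Given $(\rho,\psi)\in X$ we call $\psi(c)$ the \emph{label} of the vertex $c$. An edge, meaning an arc or a boundary segment, is \emph{bad} if its ends have the same label. This property is $\Gamma$-invariant. Let $U_T\subset X$ be the open set of pairs with no bad edge.

Let $n$ be the number of arcs of $T$. A lift of an arc $e$ is the diagonal of a quadrilateral. Let $w_1,\dots,w_4$ be its labels in anticlockwise order, with $w_1,w_3$ at the ends of the diagonal. The cross ratio
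\[C_e=\frac{(w_1-w_2)(w_3-w_4)}{(w_2-w_3)(w_1-w_4)}\]
is a $G$-invariant regular map $U_T\to\bC^*$. The following lemma is due to Fock and Goncharov \cite{FG}.

\begin{lemma}\label{torus}
The labels of one fixed lifted triangle, together with the cross ratios, give a $G$-equivariant isomorphism $U_T\cong G\times(\bC^*)^n$.
\end{lemma}

\begin{proof}
Here $G$ is identified with the space of triples of distinct points of $\bP^1$. For distinct $w_1,w_2,w_3$ the map $w_4\mapsto C_e$ is an isomorphism $\bP^1\setminus\{w_1,w_3\}\to\bC^*$. Moving outwards along the dual tree, a point of $G\times(\bC^*)^n$ therefore determines a unique labelling $\psi$ without bad edges. For $\gamma\in\Gamma$ the labelling $\psi\circ\gamma$ has the same cross ratios, so it equals $\rho(\gamma)\circ\psi$ for a unique $\rho(\gamma)\in G$. By uniqueness $\rho$ is a homomorphism. Each step is regular, and we obtain the inverse map.
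\end{proof}

The \emph{Fock-Goncharov co-ordinates} of $T$ are the $C_e$, except that for the inner arc $e$ of a self-folded triangle with outer arc $e'$ one uses $C_eC_{e'}$. They are regular and nonzero on $U_T$.

For a puncture $p$, let $W_p\subset X$ be the open set where the elements $\rho(\delta_c)$, for $c$ over $p$, have exactly two fixed points. Replacing each such $\psi(c)$ by the other fixed point defines a regular $G$-equivariant involution $\sigma_p$ of $W_p$. A \emph{tagged triangulation} is represented by an ideal triangulation $T$ with a sign at each puncture. Its co-ordinates are by definition those of $T$, composed with $\sigma_p$ for each puncture $p$ of negative sign \cite[Section 9.4]{AB}.

\subsection{Existence of a chart}

The following result supplies the triangulations we need.

\begin{prop}\label{good}
If \textup{(D1)} fails and $\psi$ takes at least three values, then $(\rho,\psi)\in U_T$ for some ideal triangulation $T$.
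\end{prop}

\begin{proof}
Since $|\cF|\geq3$ there are ideal triangulations. Call one \emph{minimal} if it has the least possible number of bad arcs. No boundary segment is bad. If two adjacent lifted triangles lie in different $\Gamma$-orbits we can \emph{flip} their common side, replacing it by the other diagonal in their union and in all its translates. We first note two facts about lifted triangles $t,t'$ which share a bad side $e$.
\begin{itemize}
\item[(a)] \emph{If $t'=\gamma t$ with $\gamma\in\Gamma$, then all labels of $t$ and $t'$ coincide.} Indeed $e$ and $\gamma e$ are two different bad sides of $t'$, and similarly $e$ and $\gamma^{-1}e$ are bad sides of $t$.
\item[(b)] \emph{In a minimal triangulation the two vertices opposite $e$ have the same label.} Otherwise $e$ can be flipped by (a), and the flip lowers the number of bad arcs.
\end{itemize}

Let $T$ be minimal. We claim that if a lifted triangle $t$ has a bad side, then every adjacent triangle $t'$ has the same set of labels as $t$. If their common side is bad this is (b). Otherwise we can write the labels of the common side as $a\neq b$, those of $t$ as $a,a,b$, and those of $t'$ as $a,b,w$. Suppose that $w\notin\{a,b\}$.

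Let $t''$ be the triangle across the bad side $e$ of $t$. By (b) its labels are $a,a,b$. The triangles $t,t',t''$ lie in three different orbits: $t'$ alone has no bad side, and (a) separates $t$ from $t''$. We may therefore flip the side common to $t$ and $t'$, and doing so leaves $t''$ intact. The new arc has labels $a\neq w$, so the new triangulation is minimal too. But in it the vertices opposite $e$ have labels $b\neq w$. This contradicts (b) and proves the claim.

A triangle has a bad side exactly when it has at most two distinct labels. So if $T$ had a bad arc, the claim would propagate along the dual tree and show that $\psi$ takes at most two values. Hence $(\rho,\psi)\in U_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{charts}]
Let $(\rho,\psi)\in X^*$. If $\psi$ takes at least three values we apply Proposition \ref{good}. It cannot take exactly two, since $\psi(\cF)$ is invariant and (D2) fails. So suppose that $\psi$ is constant, with value $a$, which is then fixed by $\rho(\Gamma)$.

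Since (D1) fails, the boundary is empty. Since (D3) fails, there is a puncture $p$ with a lift $c$ such that $\rho(\delta_c)$ has exactly two fixed points $a,b$. Since (D2) fails, the orbit $\rho(\Gamma)b$ contains a point $b'\neq b$, and necessarily $b'\neq a$. Then $b$, $b'$ and $\rho(\delta_c)b'$ are three distinct labels of $\sigma_p(\rho,\psi)$. By Proposition \ref{good} this pair lies in some $U_T$. The required tagged triangulation is $T$ with negative sign at $p$ alone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $X^*$ is open by Lemma \ref{criterion}, and we have just shown that it is covered by the $G$-invariant open sets $U_T$ and $\sigma_p(U_T\cap W_p)$. By Lemma \ref{torus}, each point of $X^*$ therefore has an invariant neighbourhood which is equivariantly isomorphic to $G\times V$, with $V$ open in $(\bC^*)^n$. Hence $\cX^*(\bS,\bM)=X^*/G$ is a possibly non-Hausdorff complex manifold with charts $V$, and $X^*\to\cX^*(\bS,\bM)$ is a holomorphic principal $G$ bundle.

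By Theorem \ref{nondeg} and Proposition \ref{holo}, the map $F$ is locally the composite of a holomorphic map into $X^*$ with this projection. It is therefore holomorphic.
\end{proof}

\end{document}
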